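\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,tikz}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tS}{\widetilde{\Sigma}}

\begin{document}

\title{Surface subgroups from shortest necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Masters' theorem that, in the reflection group of a
compact right-angled hyperbolic polyhedron, any free subgroup of finite rank
can be enlarged to a surface subgroup.
\end{abstract}

\section{Introduction}

Kahn and Markovic \cite{KM} proved that surface subgroups exist in all
co-compact Kleinian groups. For right-angled reflection groups, Masters
\cite{M} had already shown that one may even prescribe a free group for the
surface subgroup to contain. We give a short proof of his result.

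\begin{thm}[Masters] \label{main}
Let $\Gamma$ be the reflection group of a compact right-angled polyhedron
$P \subset \HH$, and let $F \subset \Gamma$ be a free subgroup of finite rank.
Then some subgroup of $\Gamma$ containing $F$ is isomorphic to the fundamental
group of a closed orientable surface of genus at least two.
\end{thm}

\noindent
\textit{Remarks:}\\
1. The only earlier proof we know is that of \cite{M}. We keep its first step,
which obtains a handlebody from the Tameness Theorem, and its idea of placing
mirrors along the boundary of a planar surface. Most of the work in \cite{M}
goes into finding the mirrors. There the handlebody is made polyhedral,
following Scott \cite{Sc}, and is then enlarged one face at a time while curves
on its boundary are rerouted and shortened; this takes two inductions and four
cases. We replace that whole construction by one minimal choice on the sphere
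at infinity (Lemma \ref{necklace}). The argument also allows $F$ to contain
orientation-reversing elements.

\medskip\noindent
2. The other tools are standard, and we include their proofs. That walls cut
off arbitrarily small neighborhoods at infinity is noted, for example, in
\cite{BK}. Lemma \ref{inj} is a case of the ping-pong argument of Klein and
Tits. The semi-direct product $R \rtimes F$ and the space $U$ below come from
Davis' reflection group trick and the Tits--Vinberg construction
(see \cite{D}).

\medskip\noindent
3. Lafont, Rao and Sun \cite{LRS} have recently used good pants to extend
certain specially constructed free groups to surface subgroups, in any
finite-volume hyperbolic 3-manifold group. In Theorem \ref{main} the free group
is arbitrary.

\section{Outline of the proof}

The Kleinian manifold of $F$ is a thickening of a planar surface $\Sigma$, and
$\partial \Sigma$ lifts to a family of lines in the sphere at infinity. We
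cover these lines, equivariantly, by small disks bounded by reflection circles
of $\Gamma$. Then we keep as few disks as possible, asking only that each one
still meet the next. By minimality there are no other intersections, and this
forces consecutive circles to cross, necessarily at right angles (see
Figure 1). By ping-pong, $F$ and the reflections in these circles satisfy only
the obvious relations. So they generate the group of a 2-orbifold, namely
$\Sigma$ with mirrors along its boundary, and a finite abelian cover of this
orbifold is the surface we want.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \x in {0,2,4,6}
  {\draw[fill=gray,fill opacity=0.15] (\x,0) circle (0.8);}
\foreach \x in {1,3,5}
  {\draw[fill=gray,fill opacity=0.15] (\x,0) circle (0.6);}
\draw[thick] (-1.4,0) -- (7.4,0) node[right] {$L$};
\foreach \x in {0,...,6} {\fill (\x,0) circle (0.05);}
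\end{tikzpicture}
\caption{A necklace: each disk meets just its two neighbors.}
\end{figure}

\section{Proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Gamma$ has elements of infinite order, we may assume $F \neq 1$. Let
$\Lambda \subset S^2 = \partial \HH$ be the limit set of $F$, which is
non-empty, and let $\Omega = S^2 - \Lambda$. The group $F$ acts freely and
properly on $\HH \cup \Omega$; let $W$ be the quotient manifold. As in
\cite{M}, we start from two facts about 3-manifolds.

\begin{itemize}
\item[(a)] A finitely-generated subgroup of the fundamental group of a closed
orientable hyperbolic 3-manifold is either convex co-compact or virtually a
closed surface group. This is the usual consequence of the Tameness Theorem
\cite{A}, \cite{CG} and the Covering Theorem \cite{C}.
\item[(b)] A compact irreducible 3-manifold with non-trivial free fundamental
group is a handlebody, possibly non-orientable, and is determined by its genus
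and orientability \cite[Chapters 2 and 5]{H}.
\end{itemize}

Apply (a) to the intersection of $F$ with a torsion-free,
orientation-preserving subgroup of finite index in $\Gamma$. A free group
contains no closed surface group, so $F$ is convex co-compact; that is, $W$ is
compact. Also $W$ is irreducible, as its interior is covered by $\HH$. By (b),
$W$ is an interval bundle over a compact planar surface, twisted if $W$ is
non-orientable. Let $\Sigma \subset W$ be the middle section. Its preimage
$\tS \subset \HH \cup \Omega$ is the universal cover of $\Sigma$, and
$L = \partial \tS$ is a disjoint union of topological lines in $\Omega$.

A \textbf{wall} is a $\Gamma$-translate of the plane of a face of $P$. The
walls are locally finite and cut $\HH$ into copies of $P$, so two distinct
walls which meet are perpendicular. A \textbf{wall disk} is an open round disk
in $S^2$ bounded by the circle at infinity of a wall.

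A \textbf{marking} is the preimage $X \subset L$ of a finite subset of
$\partial \Sigma$ which meets every component. Two points of $X$ are
\textbf{neighbors} if they are consecutive along a line of $L$. Thus every
point of $X$ has exactly two neighbors, and these are not neighbors of each
other. The next lemma supplies the mirrors.

\begin{lem} \label{necklace}
There are a marking $X$ and wall disks $D_x$ $(x \in X)$, with
$\overline{D_x} \subset \Omega$ and $D_{fx} = fD_x$ for all $f \in F$, such
that for distinct $x, y \in X$:\\
1. If $x$ and $y$ are not neighbors, then $D_x \cap D_y = \emptyset$.\\
2. If $x$ and $y$ are neighbors, then they lie in different $F$-orbits, and
the circles $\partial D_x$ and $\partial D_y$ cross at right angles.
\end{lem}

\begin{proof}
First, every $x \in S^2$ lies in arbitrarily small wall disks. Indeed, take the
ray to $x$ from a point $o$ in the interior of $P$. It lies in no wall, and
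since $P$ is compact it crosses infinitely many. By local finiteness the
distances of these walls from $o$ tend to infinity. So the disks which they cut
off around $x$ have visual diameters tending to zero.

Give each component of $\partial \Sigma$ length $1$, and lift this metric to
the lines of $L$. Let $N \subset \Omega$ be the preimage of a regular
neighborhood of $\partial \Sigma$ in $\partial W$, with its equivariant
retraction $\rho: N \to L$. For every $x \in L$ choose a wall disk
$D_x \ni x$ so small that $\overline{D_x} \subset N$ and $\rho(D_x)$ lies in
the open interval of radius $1/2$ about $x$. As $F$ acts freely, we may make
these choices equivariantly. Applying $\rho$, we see that
\begin{equation} \label{short}
\text{if } D_x \cap D_y \neq \emptyset,
\text{ then } x \text{ and } y \text{ bound an arc of length} < 1
\text{ in } L.
\end{equation}
Such an arc is disjoint from all of its other $F$-translates.

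Call a marking a \textbf{chain} if $D_x \cap D_y \neq \emptyset$ whenever $x$
and $y$ are neighbors. To see that a chain exists, choose equivariantly, for
each $x \in L$, an open interval $J_x \subset D_x \cap L$ with midpoint $x$.
From the images of these intervals extract a minimal finite cover of
$\partial \Sigma$, and lift it to $L$. No interval of the lifted cover contains
another, so along each line the left endpoints, the midpoints and the right
endpoints come in the same order. Since the intervals cover $L$, consecutive
ones overlap, and so their midpoints form a chain.

Now let $X$ be a chain with $|X/F|$ as small as possible. Suppose that
$x, y \in X$ are distinct and that $D_x$ meets $D_y$. Delete from $X$ the
orbits of all points lying strictly between $x$ and $y$. By \eqref{short}, the
points $x$ and $y$ survive, and any new pair of neighbors is a translate of
$\{x,y\}$. The result is therefore a chain. By minimality nothing was deleted,
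so $x$ and $y$ are neighbors. This proves 1.

Let $x$ and $y$ be neighbors. They lie in different orbits by \eqref{short}.
If $z$ is the other neighbor of $x$, then $D_z$ meets $D_x$ and, by 1, misses
$D_y$. Hence $D_x \not\subset D_y$, and likewise $D_y \not\subset D_x$. So the
two round disks meet, neither contains the other, and their closures do not
cover $S^2$, since they miss $\Lambda$. Their boundary circles must then cross.
Thus the corresponding walls meet, and are perpendicular. This proves 2.
\end{proof}

Let $r_x \in \Gamma$ be the reflection in $\partial D_x$, and define an
abstract group
$$R = \langle\, s_x \ (x \in X) \mid s_x^2 = 1, \
(s_x s_y)^2 = 1 \text{ for neighbors } x, y \,\rangle.$$
Let $G = R \rtimes F$, where $f s_x f^{-1} = s_{fx}$. Reflections in
perpendicular circles commute, and $f r_x f^{-1} = r_{fx}$. So there is a
homomorphism $\phi: G \to \Gamma$ which sends $s_x$ to $r_x$ and is the
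identity on $F$.

\begin{lem} \label{inj}
The homomorphism $\phi$ is injective.
\end{lem}

\begin{proof}
Let $s_{x_1} \cdots s_{x_m}$ be a shortest word for a non-trivial $w \in R$,
and write $s_i, r_i, D_i$ for $s_{x_i}, r_{x_i}, D_{x_i}$. We show by induction
on $m$ that $\phi(w) \Lambda \subset D_1$. The reflection $r_1$ maps
$S^2 - \overline{D_1}$ onto $D_1$, which settles $m = 1$.

Let $m > 1$, so that $x_1 \neq x_2$. If $x_1$ and $x_2$ are not neighbors, then
the open disk $D_2$ misses $\overline{D_1}$, and
$$\phi(w) \Lambda = r_1 (r_2 \cdots r_m \Lambda) \subset r_1 D_2
\subset D_1.$$
If they are neighbors, then $s_2 s_1 s_3 \cdots s_m$ is another shortest word
for $w$, so the inductive hypothesis applies to $s_1 s_3 \cdots s_m$. The two
circles are perpendicular, and hence
$$\phi(w) \Lambda = r_2 (r_1 r_3 \cdots r_m \Lambda) \subset r_2 D_1 = D_1.$$

It follows that, for $w \neq 1$ and $f \in F$, the set
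$\phi(wf) \Lambda = \phi(w) \Lambda$ is disjoint from $\Lambda$, so
$\phi(wf) \neq 1$. Since $\phi$ is the identity on $F$, its kernel is trivial.
\end{proof}

To finish the proof of Theorem \ref{main}, we find a surface group between $F$
and $G$. Let $\chi: G \to (\Z/2)^{X/F}$ be the homomorphism which kills $F$ and
sends $s_x$ to the basis vector indexed by the orbit of $x$. Then
$K = \ker \chi$ contains $F$ and has finite index in $G$.

Cut $L$ halfway between each pair of neighbors, obtaining closed edges
$e_x \ni x$. For $p \in \tS$, let $R_p \subset R$ be generated by those $s_x$
with $p \in e_x$. Since neighbors lie in different orbits, $\chi$ is injective
on $R_p$, and $R_p$ has order $1$, $2$ or $4$ according as $p$ lies on zero,
one or two edges. Set
$$U = (R \times \tS)/\!\sim, \qquad
(w,p) \sim (wv,p) \text{ for } v \in R_p.$$
Two copies of $\tS$ meet along each edge and four around each corner, so $U$ is
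a connected surface without boundary.

The surface $U$ is simply connected. Indeed, the edges crossed by a generic
loop based in $\{1\} \times \tS$ spell a word in the $s_x$ which is trivial in
$R$. This word determines the homotopy class of the loop, because $\tS$ is
simply connected and each $e_x$ is an arc. Inserting or deleting a relator
$s_x^2$ or $(s_x s_y)^2$ only pushes the loop across an edge or a corner. So
the loop is null-homotopic.

Let $G$ act on $U$ by $v[w,p] = [vw,p]$ for $v \in R$, and
$f[w,p] = [fwf^{-1}, fp]$ for $f \in F$. The copies of $\tS$ form a locally
finite family, which $G$ permutes transitively, and the stabilizer $F$ of
$\{1\} \times \tS$ acts on that copy properly and co-compactly. Hence $G$, and
so $K$, acts properly and co-compactly on $U$. As $F$ acts freely on $\tS$, the
stabilizer of $[w,p]$ in $G$ is $wR_pw^{-1}$. This group injects under $\chi$,
so $K$ acts freely.

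Finally, lift an orientation of $\Sigma$ to $\tS$, and orient $U$ by reversing
it on the copies $\{w\} \times \tS$ for which $w$ has odd length. Then $F$
preserves the orientation of $U$ and each $s_x$ reverses it, so $K$ preserves
it. Thus $U/K$ is a closed orientable surface with fundamental group
$K \cong \phi(K)$, and $F \subset \phi(K) \subset \Gamma$. Its genus is at
least two, because $F$ is infinite and the co-compact group $\Gamma$ contains
no $\Z^2$.
\end{proof}

\end{document}
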